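\documentclass[a4paper,reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\begin{document}


\title[The correlation coefficient via the divergence theorem]{The vanishing of the Ginzburg-Landau correlation coefficient via the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation coefficient of Ovchinnikov and Sigal is a singular integral attached to a forceless configuration of Ginzburg-Landau vortices. Esposito proved that it is zero for centered regular polygons, and Kurzke extended this to all forceless configurations. We give a short proof of both results. The integrand is the Laplacian of an explicit function, and the singular terms of that function have no flux through small circles around the vortices.
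\end{abstract}

\maketitle

\section{Introduction}
Vortices in a planar superconductor are modeled by the zeroes of complex-valued solutions of the Ginzburg-Landau equation
\begin{equation}\label{GL}
-\Delta U=U(1-|U|^2)\quad\hbox{in }\mathbb{R}^2,\qquad |U|\to 1\quad\hbox{as }|x|\to\infty .
\end{equation}
We identify $\mathbb{R}^2$ with $\mathbb{C}$. In each degree $n$ there is a radial solution $S_n(|x|)(x/|x|)^n$, and Brezis, Merle and Rivi\`ere \cite{BMR} asked whether there are others, up to the invariances of the equation. A recent preprint of Chen, Liu, Wei and Yang \cite{CLWY} obtains one, of degree $8$ or $9$, by a topological method.

\medskip\noindent An earlier approach, due to Ovchinnikov and Sigal \cite{OvSi}, starts from widely separated vortices at distinct points $a_0,\dots,a_N$, with degrees $n_0,\dots,n_N$. The configuration is assumed to be \emph{forceless}, that is, critical for the interaction energy $-\pi\sum_{j\neq k}n_jn_k\ln|a_j-a_k|$. In complex notation this means
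\begin{equation}\label{forceless}
\sum_{k:\,k\neq j}\frac{n_jn_k}{a_j-a_k}=0\qquad\hbox{for every }j.
\end{equation}
The next term in their energy estimate is the integral of $\frac14F$, where
\begin{equation}\label{F}
F(x)=\Big|\sum_{j}\frac{n_j}{x-a_j}\Big|^4-\sum_{j}\Big|\frac{n_j}{x-a_j}\Big|^4 .
\end{equation}
Equivalently, $F=|\sum_j\nabla\varphi_j|^4-\sum_j|\nabla\varphi_j|^4$ with $\varphi_j=n_j\arg(x-a_j)$. The function $F$ is $O(|x|^{-4})$ at infinity, but need not be integrable at the vortices. Following \cite{Esp}, the \emph{correlation term} is therefore defined as the principal value
\begin{equation}\label{A}
A=\frac14\lim_{\epsilon\to0}\int_{\Omega_\epsilon}F,\qquad
\Omega_\epsilon=\mathbb{R}^2\setminus\bigcup_{l}B_\epsilon(a_l).
\end{equation}

\medskip\noindent The \emph{correlation coefficient} $A_0$ is the value of $A$ for the centered regular polygon
\begin{equation}\label{polygon}
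a_0=0,\quad n_0=-\frac{N-1}{2}\,m,\qquad a_j=e^{\frac{2\pi i(j-1)}{N}},\quad n_j=m\quad(1\leq j\leq N).
\end{equation}
The construction in \cite{OvSi} requires $A_0>0$. Esposito \cite{Esp} showed that in fact $A_0=0$, and Kurzke \cite{Kur} then found that the symmetry of \eqref{polygon} is not needed. Our purpose is to give a simpler proof of their results.

\begin{theorem}[Esposito, Kurzke]\label{main}
Let distinct points $a_0,\dots,a_N\in\mathbb{C}$ and real numbers $n_0,\dots,n_N$ satisfy \eqref{forceless}. Then the limit \eqref{A} exists and $A=0$. In particular, $A_0=0$ for every $N\geq2$ and every $m\in\mathbb{Z}$.
\end{theorem}

\noindent Esposito's proof subtracts singular counterterms from $F$ and evaluates the two resulting integrals, one by power series and one by residues. Kurzke's proof, the simplest earlier one known to us, has two parts. The first uses a partial fraction identity to write $F$ as a sum over pairs of vortices. The second computes the integral for each pair. It constructs an $\epsilon$-dependent M\"obius map from an annulus onto the exterior of two discs, changes variables, passes to polar coordinates, and locates the poles of the transformed integrand in order to apply the residue theorem.

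\medskip\noindent We take the first part from \cite{Kur}, where earlier sources for the partial fraction identity are given, and reprove it below. The second part becomes unnecessary once one notices that
$$4F=\Delta\sum_{j\neq k}\frac{n_j^2\,n_k^2}{\overline{(x-a_j)}\,(x-a_k)} .$$
The divergence theorem then applies directly on $\Omega_\epsilon$, and the mean value property disposes of the singular boundary terms. No counterterms, series, conformal maps or residue computations are needed. Writing $4|g'|^2=\Delta|g|^2$ for holomorphic $g$ and passing to circular means is a classical device, familiar from the Hardy-Stein identity; our contribution is only its use in this problem.

\section{The correlation coefficient}
\noindent We prove Theorem \ref{main}. Sums over $j\neq k$ run over ordered pairs, and we set
$$g_j(x)=\frac{n_j^2}{x-a_j},\qquad d=\min_{j\neq k}|a_j-a_k|.$$

\medskip\noindent We first write $F$ as a Laplacian. Partial fractions and \eqref{forceless} give
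$$\sum_{j\neq k}\frac{n_jn_k}{(x-a_j)(x-a_k)}
=2\sum_j\frac{1}{x-a_j}\sum_{k:\,k\neq j}\frac{n_jn_k}{a_j-a_k}=0,$$
so that $\big(\sum_j\frac{n_j}{x-a_j}\big)^2=\sum_j\frac{n_j^2}{(x-a_j)^2}=-\sum_jg_j'$. Away from the vortices the $g_j$ are holomorphic. Since $\Delta=4\partial\bar\partial$, we obtain there
\begin{equation}\label{laplacian}
F=\Big|\sum_jg_j'\Big|^2-\sum_j|g_j'|^2=\sum_{j\neq k}\overline{g_j'}\,g_k'
=\frac14\sum_{j\neq k}\Delta(\overline{g_j}\,g_k).
\end{equation}

\medskip\noindent Now fix $j\neq k$ and put $v=\overline{g_j}\,g_k$. As $\nabla v=O(|x|^{-3})$ at infinity, the divergence theorem gives, for $0<\epsilon<d/2$,
\begin{equation}\label{flux}
\int_{\Omega_\epsilon}\Delta v=-\epsilon\sum_l M_l'(\epsilon),\qquad\hbox{where}\quad
M_l(r)=\int_0^{2\pi}v(a_l+re^{i\theta})\,d\theta .
\end{equation}
On the circle $|x-a_j|=r$ we have
$$v(x)=\frac{n_j^2}{r^2}\,(x-a_j)\,g_k(x).$$
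The function $(x-a_j)g_k(x)$ is holomorphic in $B_d(a_j)$ and vanishes at the center, so $M_j\equiv0$ on $(0,d)$ by the mean value property. The same argument for $\bar v=\overline{g_k}\,g_j$ shows that $M_k\equiv0$ on $(0,d)$. For $l\neq j,k$ the function $v$ is smooth near $a_l$, so $M_l'(\epsilon)$ stays bounded as $\epsilon\to0$. Hence the integral in \eqref{flux} tends to $0$. By \eqref{laplacian}, the limit \eqref{A} exists and $A=0$.

\medskip\noindent It remains to check that the polygon \eqref{polygon} satisfies \eqref{forceless}. For $j=0$ this holds because $\sum_{k=1}^Na_k^{-1}=0$ when $N\geq2$. For $j\geq1$, with $P(x)=x^N-1=\prod_{k=1}^N(x-a_k)$, we have
$$\sum_{k:\,k\neq j}\frac{n_k}{a_j-a_k}=\frac{n_0}{a_j}+m\,\frac{P''(a_j)}{2P'(a_j)}
=\frac{1}{a_j}\Big(n_0+\frac{N-1}{2}\,m\Big)=0 .$$
Thus $A_0=0$, and Theorem \ref{main} is proved. \qed

\begin{remark}\normalfont
Although the proof does not need it, \eqref{laplacian} also reproduces the positive values found in \cite{OvSi}. As shown in \cite{Esp}, they arise when a thin annulus around $|x|=1$ is removed in place of the discs around $a_1,\dots,a_N$. For the polygon \eqref{polygon}, let $\mu(\rho)$ be the mean of $\sum_{j\neq k}\overline{g_j}\,g_k$ on $|x|=\rho$. By geometric series, a pair with $j,k\geq1$ contributes $\pm m^4(\rho^2-\overline{a_j}a_k)^{-1}$ to $\mu$, with the sign of $\rho-1$. A pair containing the index $0$ contributes $0$ for $\rho<1$ and $m^2n_0^2\rho^{-2}$ for $\rho>1$. Integrating $\frac14F$ first in the angle and then in $\rho$ therefore gives
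$$\frac{\pi}{8}\big(\mu'(1^-)-\mu'(1^+)\big)
=\frac{\pi Nm^4}{2}\Big(\frac{(N-1)^2}{4}+\sum_{j=2}^N\frac{1}{(1-a_j)^2}\Big).$$
For $m=2$ this is $8\pi$ if $N=2$ and $80\pi$ if $N=4$, which are the values in \cite{OvSi}.
\end{remark}

\end{document}
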